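\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\mg}{\mathsf{g}}
\newcommand{\mh}{\mathsf{h}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\mk}{\mathsf{k}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The Chesebro--DeBlois link complements]{Handles, horoballs, and commensurability of the Chesebro--DeBlois link complements}
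\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chesebro and DeBlois found infinitely many incommensurable hyperbolic link complements with trace field $\Q(i,\sqrt2)$ and integral traces, and studied their mutants. We give short proofs of their three main theorems. Cancelling handles shows directly that the manifolds are link complements, with no use of link diagrams, convex cores or characteristic submanifolds. Tangencies of horoballs classify the commensurable mutants up to isometry, with no use of commensurators or canonical decompositions.
\end{abstract}

\maketitle

\section{Introduction}

Two hyperbolic $3$-manifolds are called \emph{commensurable} when some finite cover of one is isometric to a finite cover of the other. The study of this relation among link complements goes back to Thurston \cite[Ch.~6]{Th}. Chesebro and DeBlois \cite{CD}, continuing their preprint \cite{CD0}, built a family of links that traces fail to tell apart up to commensurability, although finer invariants succeed. This paper gives a simpler proof of their results.

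Four invariants of $M=\HH^3/\Gamma$ are involved. The traces of the elements of $\Gamma<\PSL(\C)$ generate the \emph{trace field}, and $M$ has \emph{integral traces} when they are all algebraic integers. The \emph{Bloch invariant} is the formal sum of the shapes in an ideal triangulation. A \emph{cusp parameter} is the ratio of two generators of the translation lattice of a cusp.

\begin{thm}[{\cite[Theorem 1]{CD}}]\label{main}
There are two-component links $L_n\subset S^3$, $n\geq1$, whose complements $M_n$ are hyperbolic and have trace field $\Q(i,\sqrt2)$ and integral traces. For $m\ne n$ the Bloch invariants of $M_m$ and $M_n$ are linearly independent over $\Q$, and no cusp parameter of $M_m$ is $\PGL(\Q)$-equivalent to one of $M_n$. Either fact implies that $M_m$ and $M_n$ are incommensurable.
\end{thm}

The link $L_n$ is a chain of tangles separated by spheres $S^{(0)},\dots,S^{(n)}$, each meeting it in four numbered points. For $I=(I_0,\dots,I_n)\in\{0,1,2\}^{n+1}$, form $L_I$ by regluing along $S^{(j)}$ with the mutation $(13)(24)$ when $I_j=1$, and with $(12)(34)$ when $I_j=2$. Put $M_I=S^3-L_I$.

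\begin{thm}[{\cite[Theorem 2]{CD}}]\label{comm}
Let $I,J\in\{0,1\}^{n+1}$. Then $M_I$ is commensurable with $M_n$. It is isometric to $M_J$ exactly when $J_j=I_j$ for all $0<j<n$, or $J_j=I_{n-j}$ for all $0<j<n$.
\end{thm}

\begin{thm}[{cf.~\cite[Theorem 3]{CD}}]\label{incomm}
Consider the $M_I$ with $I\in\{0,2\}^{n+1}$.
\begin{enumerate}
\item They all have the volume, Bloch invariant and trace field of $M_n$. If $I\neq(0,\dots,0)$ then $M_I$ has a nonintegral trace.
\item Some $n+1$ of them are pairwise incommensurable, and are distinguished by cusp parameters.
\item Some $n$ of them have the same cusp parameters.
\end{enumerate}
\end{thm}

\noindent\emph{Remarks.} 1. In \cite{CD} the bound in (2) is $n/2$. The subfamily in (3) is the one used there, where its cusp parameters are computed up to $\PGL(\Q)$. We compute them exactly.

\smallskip\noindent
2. We define the links by the polyhedral model of \cite{CD}, with the same gluings, meridians and numbering. Chesebro and DeBlois also match this model to a planar diagram. We neither use nor rederive that diagram, and no result of \cite{CD} is assumed below.

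\medskip
The original proof of Theorem \ref{main} starts from diagrams of two tangles. It represents their Wirtinger presentations onto Kleinian groups, and uses Johannson's theory of pared manifolds to identify the tangle complements with convex cores. It then joins the cores by Maskit's combination theorem. We start from the polyhedra. Each piece is visibly a handlebody, and the $2$-handles that fill its cusps cancel its $1$-handles (Proposition \ref{tangles}). This replaces all of the steps just listed. The twisting of the cusps, which \cite{CD} controls by following families of arcs through the gluings, vanishes because the middle pieces are doubles.

For Theorem \ref{comm}, Chesebro and DeBlois find the commensurator of $\pi_1M_n$, using Margulis's theorem and a computation of the Epstein--Penner decomposition. We need only that an isometry preserves a certain horoball packing, whose points of tangency form a rectangular grid.

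Much is retained from \cite{CD}: the polyhedra and matrices, the hexagon of Section \ref{sec:tangles}, the division of cusps into annuli, and the way of finding a nonintegral trace. So is the volume argument for Proposition \ref{bloch}, which they attribute to a referee. Reduction of the boundary group modulo $5$ appears in their sequel \cite{CD2}. Ivan\v si\'c \cite{Iv} has used handle decompositions derived from face pairings to recognize link complements. Horoball patterns are a familiar way to restrict symmetries; see for instance \cite{HMW}. Mutation is known in general to preserve volume \cite{Ru} and the Bloch invariant \cite{Ne}, but we do not rely on this.

Sections \ref{sec:tangles} and \ref{sec:assembly} construct the links, and Section \ref{sec:invariants} completes the proof of Theorem \ref{main}. Section \ref{sec:mutants} introduces the mutants. Theorems \ref{comm} and \ref{incomm} are proved in Sections \ref{sec:comm} and \ref{sec:incomm}.

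\section{Two tangles}\label{sec:tangles}

We work in the upper half-space model and put $\rho=-i\sqrt2$. Let $P_1$ be the regular ideal octahedron with vertices $\infty$, $0$, $1$, $i$, $u=1+i$ and $w=u/2$. Let $P_2$ be the ideal cuboctahedron with vertices $\infty$, $0$, $1$ and
\begin{gather*}
a=\rho,\quad b=1+\rho,\quad c=\tfrac{\rho}{2},\quad d=1+\tfrac{\rho}{2},\quad e=\tfrac{1+\rho}{2},\\
p=\tfrac{1+\rho}{3},\quad q=\tfrac{2+\rho}{3},\quad x=\tfrac{1+2\rho}{3},\quad y=\tfrac{2+2\rho}{3}.
\end{gather*}
See Figure \ref{fig}. Both are right-angled and have all the symmetries of their Euclidean namesakes.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.8,font=\small]
\begin{scope}[shift={(0,-1.207)}]
\draw (0,0) rectangle (1,1);
\draw (-.17,-.17)--(1.17,1.17) (1.17,-.17)--(-.17,1.17);
\node at (.03,-.08) {$0$}; \node at (.97,-.08) {$1$};
\node at (.03,1.08) {$i$}; \node at (.97,1.08) {$u$};
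\node at (.62,.5) {$w$};
\node at (.5,.18) {$\ms$}; \node at (-.2,.5) {$\ms'$};
\node at (.5,.82) {$\mt$}; \node at (1.2,.5) {$\mt'$};
\end{scope}
\begin{scope}[shift={(2,0)}]
\draw (0,0) rectangle (1,-1.414);
\draw (-.12,.17)--(1.12,-1.584) (1.12,.17)--(-.12,-1.584);
\draw (.333,-.471)--(.667,-.471)--(1,-.707)--(.667,-.943)--(.333,-.943)--(0,-.707)--cycle;
\node at (.04,.08) {$0$}; \node at (.96,.08) {$1$};
\node at (.04,-1.49) {$a$}; \node at (.96,-1.49) {$b$};
\node at (-.06,-.707) {$c$}; \node at (1.06,-.707) {$d$};
\node at (.5,-.6) {$e$};
\node at (.37,-.4) {$p$}; \node at (.63,-.4) {$q$};
\node at (.37,-1.01) {$x$}; \node at (.63,-1.02) {$y$};
\node at (.5,-.2) {$\mf$}; \node at (-.25,-.707) {$\mf'$};
\node at (1.25,-.707) {$\mg$}; \node at (.72,-.707) {$\mg'$};
\node at (.5,-1.22) {$\mh$}; \node at (.29,-.707) {$\mh'$};
\end{scope}
\end{tikzpicture}
\caption{$P_1$ and $P_2$ seen from $\infty$. The map $\ms$ takes the face marked $\ms$ to the face marked $\ms'$, and likewise for the others.}\label{fig}
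\end{figure}

Pair alternate faces of $P_1$, and the square faces of $P_2$, as follows.
\begin{align*}
\ms&=\mat{1}{0}{-1}{1}: & (0,1,w)&\mapsto(0,\infty,i),\\
\mt&=\mat{2i}{2-i}{i}{1-i}: & (i,u,w)&\mapsto(1,\infty,u),\\
\mf&=\mat{1}{0}{-1}{1}: & (0,1,q,p)&\mapsto(0,\infty,a,c),\\
\mg&=\mat{-1-\rho}{1+2\rho}{-2}{3+\rho}: & (d,1,\infty,b)&\mapsto(d,q,e,y),\\
\mh&=\mat{-2\rho}{\rho-3}{-3-\rho}{3\rho}: & (a,b,y,x)&\mapsto(e,x,c,p).
\end{align*}
Call the paired faces \emph{internal} and the others \emph{external}. Let $M_S$ and $M_{T_0}$ be the quotients of $P_1$ and $P_2$. The pairings reverse the boundary orientation. Each edge lies in one internal and one external face, so the edges are identified in pairs, with total angle $\pi$. Hence $M_S$ and $M_{T_0}$ are orientable hyperbolic manifolds with totally geodesic boundary.

The \emph{standard horoballs} of $P_1$ or $P_2$ are the horoball of height $1$ at $\infty$ and its images under the symmetries of the polyhedron. Their boundaries cut each corner of a triangular face in an arc of length $1$, and each corner of a square face in an arc of length $\sqrt2$. So every isometry between faces matches standard horoballs. The vertex links are rectangles, and they join along their internal sides to form Euclidean annuli. There is one \emph{cusp annulus} for each cycle of vertices, and the \emph{width} of the annulus is the length of the cycle. The cycles of $P_1$ are
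\begin{equation}\label{cyc1}
0\xrightarrow{\ms}0,\qquad
1\xrightarrow{\ms}\infty\xrightarrow{\mt^{-1}}u\xrightarrow{\mt^{-1}}w\xrightarrow{\ms}i\xrightarrow{\mt}1,
\end{equation}
and those of $P_2$ are
\begin{equation}\label{cyc2}
\begin{aligned}
&0\xrightarrow{\mf}0,\qquad &&\infty\xrightarrow{\mg}e\xrightarrow{\mh^{-1}}a\xrightarrow{\mf^{-1}}q\xrightarrow{\mg^{-1}}1\xrightarrow{\mf}\infty,\\
&d\xrightarrow{\mg}d, &&p\xrightarrow{\mf}c\xrightarrow{\mh^{-1}}y\xrightarrow{\mg^{-1}}b\xrightarrow{\mh}x\xrightarrow{\mh}p.
\end{aligned}
\end{equation}

Let $\calh$ be the plane over $\R$, and let $X\subset\calh$ be the ideal hexagon with vertices $0,1,\frac32,\frac53,2,\infty$. Its diagonals $(1,\infty)$, $(1,2)$, $(\frac32,2)$ divide it into four Farey triangles. Pair its sides by
\begin{equation}\label{sides}
\begin{gathered}
\mat{1}{0}{-1}{1}:(0,1)\mapsto(0,\infty),\qquad
\mat{1}{-5}{1}{-4}:(2,\infty)\mapsto(\tfrac32,1),\\
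\mat{-14}{25}{-9}{16}:(\tfrac53,2)\mapsto(\tfrac53,\tfrac32).
\end{gathered}
\end{equation}
The quotient is a four-punctured sphere $F$ with an ideal triangulation $\Delta$. Since $\PSL(\Z)$ preserves the Ford circles, the horocyclic arcs of length $1$ in the corners of $\Delta$ match across all edges. Number the punctures at $0,\infty,\frac53,\frac32$ by $1,2,3,4$. They contain $1,5,1,5$ corners respectively.

\begin{lemma}\label{boundary}
The following table defines isometries from $F$ onto $\partial M_S$ and onto a component $\partial_-$ of $\partial M_{T_0}$.
\[
\begin{array}{c|cccc}
F&(0,1,\infty)&(1,2,\infty)&(1,\frac32,2)&(\frac32,\frac53,2)\\[2pt]\hline
\partial M_S&(0,1,\infty)&(i,\infty,u)&(w,u,1)&(w,0,i)\\
\partial_-&(0,1,\infty)&(q,p,e)&(a,x,c)&(b,d,y)
\end{array}
\]
The cusp annuli of $M_S$ join puncture $1$ to $3$ and puncture $2$ to $4$. Each cusp annulus of $M_{T_0}$ has exactly one boundary circle on $\partial_-$.
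\end{lemma}

\begin{proof}
All the gluings match horocyclic arcs of length $1$, so only the combinatorics need checking. The identifications along the three diagonals and the three pairs of sides of $X$, in the order given above, are made in $M_S$ by $\mt,\ms,\mt,\ms,\mt,\ms$ or their inverses. In $M_{T_0}$ they are made by $\mg,\mf,\mh,\mf,\mh,\mg$ or their inverses. The second assertion follows by comparing widths. The third holds because the last row contains each vertex of $P_2$ exactly once.
\end{proof}

\begin{prop}\label{tangles}
$M_S$ is the complement of a two-strand tangle $S$ in $B^3$, and $M_{T_0}$ is the complement of a four-strand tangle $T_0$ in $S^2\times[0,1]$. The cores of the cusp annuli are meridians.
\end{prop}

\begin{proof}
Remove small cusp neighborhoods and attach a $2$-handle $D^2\times[0,1]$ along each of the resulting annuli. Deleting the arcs $\{0\}\times[0,1]$ restores the original manifold. So we need only identify the manifold obtained by attaching the handles.

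A truncated polyhedron is a ball whose internal faces are disjoint disks. Its quotient is therefore a handlebody, with one $1$-handle for each pair of faces. The cycles \eqref{cyc1} and \eqref{cyc2} record how the attaching curves run over these $1$-handles.

In $M_S$, the curve of the vertex $0$ runs once over the handle $\ms$ and over no other. Its $2$-handle cancels $\ms$, leaving a solid torus whose first homology is generated by $\mt$. The other curve has exponent sum $-1$ in $\mt$. A simple closed curve on the boundary of a solid torus that generates the homology is a longitude, so the second $2$-handle produces a ball.

In $M_{T_0}$, the curves of $0$ and $d$ cancel $\mf$ and $\mg$ in the same way, leaving a solid torus. The curve of $\infty$ has exponent sum $-1$ in $\mh$, so its $2$-handle produces a ball. Attaching the last $2$-handle to this ball gives $S^2\times[0,1]$.
\end{proof}

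\section{Assembly}\label{sec:assembly}

By Proposition \ref{tangles}, $M_{T_0}$ has exactly one boundary component $\partial_+$ other than $\partial_-$. Let $M_T$ be its double along $\partial_+$. Both boundary components of $M_T$ are copies of $\partial_-$, and so are identified with $F$. Thus $M_T$ is the complement of a tangle $T\subset S^2\times[0,1]$ whose strands join punctures with equal numbers.

\begin{dfn}\label{chain}
Given isometries $\phi_0,\dots,\phi_n$ of $F$, form the \emph{chain}
\[ M_S\cup_{\phi_0}M_T\cup_{\phi_1}\dots\cup_{\phi_{n-1}}M_T\cup_{\phi_n}M_S \]
with $n$ copies of $M_T$. Let $M_n$ be the chain in which every $\phi_j$ is the identity.
\end{dfn}

\begin{prop}\label{links}
Every chain is a complete hyperbolic manifold of finite volume, and is the complement of a link in $S^3$. If each $\phi_j$ preserves the partition $\{\{1,3\},\{2,4\}\}$ of the punctures, the link has two components.
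\end{prop}

\begin{proof}
The pieces are glued by isometries of totally geodesic boundaries, so the chain is hyperbolic, of finite volume. Choose horocycles of the same small length about the four punctures of $F$. They bound horospherical annuli in every piece, and each $\phi_j$ permutes them. So the annuli join to form closed horospherical cross sections, and the chain is complete.

Each $\phi_j$ extends over the punctures. Restoring the tangles therefore gives two balls joined by $n$ copies of $S^2\times[0,1]$, which is $S^3$. The number of components follows from Lemma \ref{boundary}.
\end{proof}

We write $L_n$ for the link with complement $M_n$, and $S^{(j)}$ for the sphere along which $\phi_j$ glues.

\section{Invariants}\label{sec:invariants}

\subsection{Traces}

\begin{prop}\label{traces}
$M_n$ has trace field $\Q(i,\sqrt2)$ and integral traces.
\end{prop}

\begin{proof}
Lift the $2n+2$ polyhedra of $M_n$ to a row in $\HH^3$, as follows. The first two are $P_1$ and $P_2$, which share the face $(0,1,\infty)$. The other cuboctahedra are obtained by reflecting successively in the planes $\Im z=-j\sqrt2$ for $0<j<2n$. The last octahedron is the reflection of $P_1$ in $\Im z=-n\sqrt2$.

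By van Kampen's theorem, the internal face pairings of these polyhedra generate the holonomy group $\Gamma_n$. They are conjugates of $\ms,\mt,\mf,\mg,\mh$ by products of the reflections $z\mapsto\bar z+2j\rho$. Hence $\Gamma_n<\PSL(\Z[i,\sqrt2])$. Finally, the traces $1+i$ and $\rho$ of $\mt$ and $\mh$ generate $\Q(i,\sqrt2)$.
\end{proof}

\subsection{The Bloch invariant}

The pre-Bloch group $\mathcal P(\C)$ is generated by symbols $[z]$, $z\in\C-\{0,1\}$, subject to the five-term relations. Field automorphisms of $\C$ act on it. The Bloch--Wigner dilogarithm defines a homomorphism $D_2\colon\mathcal P(\C)\to\R$, which sends $[z]$ to the signed volume of the ideal tetrahedron of shape $z$. In particular $D_2[\bar z]=-D_2[z]$.

Suppose that an oriented hyperbolic manifold $M$ of finite volume has an ideal triangulation with shapes $z_j$, flat tetrahedra being allowed. By \cite[Theorem 1.1]{NY}, the \emph{Bloch invariant} $\beta(M)=\sum[z_j]\in\mathcal P(\C)$ depends only on $M$. Triangulations lift to covers, so commensurable manifolds, suitably oriented, have $\Q$-dependent Bloch invariants.

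\begin{prop}\label{bloch}
If $m\neq n$ then $\beta(M_m)$ and $\beta(M_n)$ are linearly independent over $\Q$, for any choice of orientations.
\end{prop}

\begin{proof}
Triangulate each polyhedron by coning from a vertex, and insert a flat tetrahedron wherever the diagonals of two paired squares disagree. The shapes lie in $\Q(i)$ for the octahedra and in $\Q(\rho)$ for the cuboctahedra, and the flat shapes are rational. Let $\sigma$ be an automorphism of $\C$ that fixes $i$ and negates $\sqrt2$. It acts on $\Q(\rho)$ as complex conjugation. Writing $v_j$ for the volume of $P_j$, we obtain
\[ \bigl(D_2\beta(M_n),\,D_2\sigma\beta(M_n)\bigr)=2v_1(1,1)+2nv_2(1,-1). \]
No two of these vectors are proportional.
\end{proof}

\subsection{Cusp parameters}

Changing the basis of a cusp lattice, or passing to a sublattice of finite index, changes its parameter by an element of $\PGL(\Q)$. So the set of $\PGL(\Q)$-orbits of cusp parameters is a commensurability invariant.

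\begin{prop}\label{cusps}
The cusp parameters of $M_n$ are $i(2+4n\sqrt2)$ and $i(2+4n\sqrt2)/5$.
\end{prop}

\begin{proof}
Scale a cusp torus so that its meridian has length $1$. An annulus of width $\omega$ then has height $1/\omega$ in $M_S$ and $2\sqrt2/\omega$ in $M_T$. The torus consists of two annuli of the first kind and $2n$ of the second, all of the same width $\omega\in\{1,5\}$. Its total height is $(2+4n\sqrt2)/\omega$.

It remains to see that a geodesic perpendicular to the meridians closes after one circuit. Say it crosses the first $M_S$ from $z'\in F$ to $z\in F$. As $M_T$ is a double, the geodesic leaves each $M_T$ at the point of $F$ where it entered. So it crosses the last $M_S$ from $z$ to $z'$, and returns to the first at $z'$.
\end{proof}

For positive rationals $r_0$ and $r_1$, call $r_1/r_0$ the \emph{slope} of $i(r_0+r_1\sqrt2)$.

\begin{lemma}\label{slope}
Two such numbers that are $\PGL(\Q)$-equivalent have the same slope.
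\end{lemma}

\begin{proof}
Write the numbers as $i\eta$ and $i\eta'$, and suppose $i\eta'=(Ai\eta+B)/(Ci\eta+D)$ with rational coefficients. Then $B=-C\eta\eta'$ and $A\eta=D\eta'$. The coefficient of $\sqrt2$ in $\eta\eta'$ is positive, so $B=C=0$. Hence $\eta'/\eta=A/D$ is rational.
\end{proof}

Both cusp parameters of $M_n$ have slope $2n$. Together with Propositions \ref{links}, \ref{traces} and \ref{bloch}, this proves Theorem \ref{main}.

\section{Mutants}\label{sec:mutants}

By Poincar\'e's polygon theorem, $F=\calh/\Lambda$, where $\Lambda$ is generated by the matrices \eqref{sides}. Define elements of $\PGL(\Q)$ by
\[ \mm_1=\mat{-3}{5}{-2}{3},\qquad \mm_2=\mat{0}{-5}{1}{0}. \]
Both are involutions of positive determinant, so they preserve the orientation and the sides of $\calh$.

\begin{lemma}
The maps $\mm_1$ and $\mm_2$ induce isometries $\mu_1$ and $\mu_2$ of $F$, which permute the punctures by $(13)(24)$ and $(12)(34)$. Moreover $\mu_1$ preserves $\Delta$.
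\end{lemma}

\begin{proof}
As $F$ has area $4\pi$, the group $\Lambda$ has index $12$ in $\PSL(\Z)$. It lies in the group of matrices congruent to $\pm\mat{1}{0}{*}{1}$ modulo $5$, which also has index $12$, so the two are equal. This group is normalized by $\mm_1$, which is lower triangular modulo $5$. It is normalized by $\mm_2$ because
\begin{equation}\label{fricke}
\mm_2\mat{A}{B}{C}{D}\mm_2^{-1}=\mat{D}{-5C}{-B/5}{A}.
\end{equation}
The map $\mm_1\in\PSL(\Z)$ preserves the Farey tessellation, and sends $0$ to $\frac53$ and $\infty$ to $\frac32$. The map $\mm_2$ sends $0$ to $\infty$ and $\frac53$ to $-3$. The point $-3$ is $\Lambda$-equivalent to $2$, and so to $\frac32$.
\end{proof}

Thus $\mu_1$ and $\mu_2$ represent the two mutations of the introduction. With $\mu_0$ the identity, $M_I$ is the chain with $\phi_j=\mu_{I_j}$.

\begin{lemma}\label{easy}
The isometry type of $M_I$ is unchanged by reversing $I$, and by changing $I_0$ or $I_n$ from $0$ to $1$.
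\end{lemma}

\begin{proof}
For the first claim, read the chain backward. For the second it suffices to extend $\mu_1$ over $M_S$. The half-turn of $P_1$ that fixes $0$ and $u$ exchanges $1$ with $i$ and $\infty$ with $w$. It conjugates $\ms$ and $\mt$ to their inverses, so it acts on $M_S$. It takes $(0,1,\infty)$ to $(0,i,w)$, which is the triangle $(\frac53,2,\frac32)$ of $F$. Since $\mu_1$ does the same, the two agree on $F$.
\end{proof}

\section{Commensurable mutants}\label{sec:comm}

In this section $I,J\in\{0,1\}^{n+1}$. As $\mu_1$ preserves $\Delta$, the polyhedra of $M_I$ meet face to face, and they lift to a tiling $\calt_I$ of $\HH^3$. The \emph{level} of a tile is the position $0,\dots,2n+1$ of its image along the chain. \emph{Label} each face of a tile by the level of the tile on its other side.

\begin{lemma}\label{propagate}
If an isometry takes one tile of $\calt_J$ to a tile of $\calt_I$ of the same level, preserving labels, then it takes $\calt_J$ to $\calt_I$, preserving levels.
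\end{lemma}

\begin{proof}
It is enough to see that a labeled tile determines its labeled neighbor across a face $Y$, by a rule independent of $I$. The label of $Y$ gives the level of the neighbor, and hence its type. There is only one polyhedron of that type with face $Y$ on the required side, since any isometry between two faces of $P_1$, or of $P_2$, extends to a symmetry.

The labels on a tile of known level are determined by the label of any one triangle. Indeed, they alternate across the edges of an octahedron, and by Lemma \ref{boundary} they alternate across the vertices of a cuboctahedron. If $Y$ is a triangle we are done. If $Y$ is a square, a triangle of the neighbor adjacent to $Y$ has the same label as the coplanar triangle of the given tile.
\end{proof}

\begin{prop}\label{commensurable}
$M_I$ is commensurable with $M_n$.
\end{prop}

\begin{proof}
By Lemma \ref{propagate}, after a conjugation both holonomy groups lie in the symmetry group of one tiling. Each has finitely many orbits of tiles, and tile stabilizers are finite, so each has finite index.
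\end{proof}

\begin{lemma}\label{canonical}
An isometry $M_J\to M_I$ lifts to one that takes $\calt_J$ to $\calt_I$, either preserving or reversing the levels.
\end{lemma}

\begin{proof}
The standard horoballs match across all faces, so they define a cross section of each cusp. This torus has meridian length $\omega\in\{1,5\}$ and height $\eta=2+4n\sqrt2>5$. So its systole is $\omega$, and its area divided by its squared systole is $\eta/\omega$. The ratio distinguishes the two cusps, and the systole singles out the cross section within its cusp. Thus a lift of the isometry preserves standard horoballs.

Next we show that two standard horoballs meet exactly when their centers span an edge, and that they are then tangent. The faces of $P_1$ and $P_2$ that do not contain $\infty$ lie in hemispheres of radius at most $\frac12$. So a standard horoball meets only those tiles that have its center as a vertex, and two that meet belong to a common tile. The horoballs of a tile are equidistant from its center. Hence the signed distance between two of them increases strictly with the angle they subtend there. That angle is least exactly for the ends of an edge. In that case the horoballs are tangent, as are the horocyclic arcs of length $1$ in an ideal triangle.

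On a standard horosphere, the points of tangency are therefore the corners of the vertex links. They form a grid $\Z\times Z$, where the gaps in $Z\subset\R$ repeat the pattern of one gap $1$ followed by $2n$ gaps $\sqrt2$. The unit squares of the grid are the links of octahedra. Their external sides are horizontal, and this is the only direction in which three grid points lie at unit spacing. So the lift takes an octahedron of level $0$ to an octahedron, preserving external faces. After reading $M_I$ backward if necessary, the image has level $0$, and Lemma \ref{propagate} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
By Proposition \ref{commensurable} and Lemmas \ref{easy} and \ref{canonical}, it remains to show that $J_j=I_j$ for $0<j<n$ whenever an isometry $M_J\to M_I$ preserves tiles and levels.

On each copy of $M_{T_0}$ such an isometry preserves $\partial_-$ and is induced by a symmetry of $P_2$. This symmetry preserves $\{0,d\}$, the set of vertices whose cycles have length one. So it fixes $1$, their only common neighbor. The only triangle of $\partial_-$ at $1$ is $(0,1,\infty)$, which contains $0$ but not $d$. Hence the symmetry fixes $0$, $1$ and $\infty$, and is the identity. The isometry is thus the identity on every copy of $M_T$, and the gluing maps between these copies agree.
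\end{proof}

\section{Incommensurable mutants}\label{sec:incomm}

Now let $I\in\{0,2\}^{n+1}$. The manifolds $M_I$ and $M_n$ consist of the same oriented pieces, so they have the same volume. The next two propositions give the rest of Theorem \ref{incomm}(1).

\begin{prop}
$M_I$ has trace field $\Q(i,\sqrt2)$. If some $I_j=2$, it has a nonintegral trace.
\end{prop}

\begin{proof}
Lift the pieces as in Proposition \ref{traces}. The only change is that, for each $j$ with $I_j=2$, all pieces beyond $S^{(j)}$ are moved by the conjugate of $\mm_2$ that acts on the lift of that sphere. These conjugates lie in $\PGL(\Q(i,\sqrt2))$. So the holonomy group $\Gamma_I$ lies in the normal subgroup $\PSL(\Q(i,\sqrt2))$. It contains $\mt$ and a conjugate of $\mh$, which gives the trace field.

Suppose $I_j=2$. Reversing $I$ if necessary, we may take $j<n$. Move the lift of $S^{(j)}-L_I$ to $\calh$, so that the polyhedron before it is $P_1$ if $j=0$, and is the reflection of $P_2$ in $\calh$ if $j>0$. The polyhedron after it is then $\mm_2P_2$. So a conjugate of $\Gamma_I$ contains $\mk\,\mm_2\mg\mm_2^{-1}$, where $\mk=\mt$ or $\mk=\bar\mg$ respectively. By \eqref{fricke}, its trace differs by an algebraic integer from
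\[ -(2-i)(1+2\rho)/5\qquad\text{or}\qquad -(1-2\rho)(1+2\rho)/5. \]
These numbers have squared absolute values $9/5$ and $81/25$, so neither is an algebraic integer.
\end{proof}

\begin{prop}
$\beta(M_I)=\beta(M_n)$.
\end{prop}

\begin{proof}
Flip the diagonals $(1,\infty)$, $(\frac32,2)$ and $(1,2)$ of $X$ in turn. This gives a triangulation $\Delta'$ of $F$ with triangles $(0,2,\infty)$, $(0,1,\frac53)$, $(0,\frac53,2)$ and $(1,\frac32,\frac53)$. By \eqref{sides} these are $\Lambda$-equivalent to
\[ (0,2,\infty),\quad(0,\infty,-\tfrac52),\quad(0,-\tfrac52,-2),\quad(\infty,2,\tfrac52). \]
The map $\mm_2(z)=-5/z$ exchanges the first two and the last two. So $\mu_2$ preserves $\Delta'$.

Triangulate the pieces as in Proposition \ref{bloch}. On each boundary component of each $M_S$ and $M_T$, layer three flat tetrahedra that realize the flips. The gluings of $M_n$ and those of $M_I$ now both respect the triangulations. So the two manifolds are triangulated by the same oriented tetrahedra.
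\end{proof}

\begin{prop}\label{mutantcusps}
Suppose $I$ has an even number of entries equal to $2$. Let $k$ be the number of $j\in\{1,\dots,n\}$ for which an odd number of $I_0,\dots,I_{j-1}$ equal $2$. Then the cusp parameters of $M_I$ are
\[ i\left[2+4\sqrt2\left(n-k+\tfrac k5\right)\right]\qquad\text{and}\qquad i\left[\tfrac25+4\sqrt2\left(\tfrac{n-k}5+k\right)\right]. \]
\end{prop}

\begin{proof}
The width of a cusp changes between $1$ and $5$ at each $\mu_2$. So it has its initial value in both copies of $M_S$ and in $n-k$ copies of $M_T$, and the other value in the remaining $k$. Add the heights as in Proposition \ref{cusps}. The gluing maps compose to the identity, so a geodesic perpendicular to the meridians again closes after one circuit.
\end{proof}

These parameters have slopes $2n-8k/5$ and $2n+8k$. By Lemma \ref{slope} the larger slope, and hence $k$, is a commensurability invariant. The value $k=0$ is realized by $M_n$. Each $k\in\{1,\dots,n\}$ is realized by the sequence whose only nonzero entries are $I_0=I_k=2$. This proves Theorem \ref{incomm}(2). The $n$ sequences whose only nonzero entries are two consecutive $2$'s all have $k=1$, which proves Theorem \ref{incomm}(3).

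\end{document}
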